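\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\W}[5]{W\!\left(\begin{matrix}#1&#2\\#3&#4\end{matrix}\,\middle|\,#5\right)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vt}{\vartheta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\bB}{\mathbf B}

\title{Surface Free Energy of Interaction-Round-a-Face Models
without Analyticity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inversion relation method for surface free energies assumes that a fused
transfer matrix can be neglected and that the largest eigenvalue has no zeros in
the physical strip. We prove both statements from the local relations, for real
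symmetric elliptic face models whose face operator is invertible in that strip.
The two walls are mirror images, and the boundary weights need not be diagonal or
known explicitly. The error is exponentially small in the width. This establishes
the surface free energies and surface specific heat exponents of the
Andrews--Baxter--Forrester models in regimes III and IV, in both lattice
orientations. A continuation argument does the same for the ordered eight-vertex
model with fixed boundary spins at every four-spin coupling.
\end{abstract}

\section{Introduction}

The reflection equation \cite{Sk} gives commuting transfer matrices on a strip,
and so opens surface critical behaviour to exact calculation. Many surface free
energies have been found by extending the inversion relation method
\cite{St,Ba82} to this setting. The method rests on two assumptions. One is that
the fused term in a functional relation is negligible for a wide strip. The other
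is that the largest eigenvalue has no zeros in the physical strip of the spectral
parameter. The second is especially delicate here, since a single pair of zeros
leaves the bulk free energy unchanged but alters the surface free energy. Our aim
is to prove both.

We work with interaction-round-a-face (IRF) models, whose double-row transfer
matrices were constructed in \cite{BPO}. Zhou and Batchelor \cite{ZB} proposed a
general scheme in which boundary crossing symmetry \cite{GZ} determines the
surface free energy. For the $L$-state Andrews--Baxter--Forrester (ABF) models
\cite{ABF} on the lattice rotated by $45^\circ$ they obtained
$\alpha_s=2-(L+1)/4$. O'Brien, Pearce and Behrend \cite{OPB,OP} treated the
unrotated lattice in regimes III and IV. They checked the absence of zeros
numerically and found that $L\equiv2\pmod 4$ is exceptional. The same assumptions
were made for the eight-vertex model \cite{BZ} and for higher rank models
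\cite{BFKSZ}. Inversion relations, or presumed patterns of zeros, remain the
basis of recent calculations \cite{BNP,XCYW}. The rigorous off-critical results
known to us use special structure, as in the Ising model \cite{MW} and the
supersymmetric eight-vertex model \cite{HL}.

In this paper we turn the general scheme into a theorem. Its hypotheses concern
only the local weights, and the proof uses no Bethe ansatz, fusion hierarchy or
low-temperature expansion. The surface free energy depends on the boundary
weights only through their unitarity and crossing factors. For the rotated ABF
lattice the resulting formula corrects that of \cite{ZB}.

Two of the ingredients are borrowed. Exact inversion identities at the
inhomogeneities are known from \cite{CYSW} and, for face models, from \cite{FK}.
Viewing a state of a mirror-symmetric system as a matrix is a standard form of
reflection positivity \cite{FILS,Lieb,LZ}. What we add is that the reflection
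equation extends this positivity to the whole physical strip, together with a
bound that makes the inversion identities uniform in the width.

Section 2 describes the models and section 3 the rotated lattice. In section 4 we
derive the functional relation with a bound on its remainder. In section 5 we
exclude zeros. The surface free energy follows in section 6, and section 7
extracts the critical behaviour of the ABF and eight-vertex models.

\section{Models with open boundary conditions}

The heights are the vertices of a finite connected graph, which may have loops.
Neighbouring heights must be adjacent, so a row is a path $(a_0,\dots,a_N)$. The
face operator $X_j(u)$ changes $a_j$ from $a$ to $c$ with weight
$\W{a_{j-1}}{c}{a}{a_{j+1}}{u}$. The end heights lie in a nonempty set $\cB$. The
boundary operator $K_N(u)$ changes $a_N$ from $a\in\cB$ to $b\in\cB$ with weight
$K^{a_{N-1}}_{ab}(u)$, and $K_0(u)$ acts in the same way at the other end. We make
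four assumptions.

\medskip\noindent
(A1) The matrices $X_j(u)$ and $K_N(u)$ are symmetric, entire in $u$, and real
for real $u$. Moreover $X_j(0)=1$ and
\begin{gather}
X_j(u)X_{j+1}(u+u')X_j(u')=X_{j+1}(u')X_j(u+u')X_{j+1}(u),\label{ybe}\\
X_j(u)X_j(-u)=\rho(u).\label{inv}
\end{gather}
(A2) There are $\lambda>0$ and $\psi_a>0$ such that
\begin{equation}
\W dcabu=\Big(\frac{\psi_a\psi_c}{\psi_b\psi_d}\Big)^{1/2}\W abdc{\lambda-u}.
\label{cross}
\end{equation}
(A3) With $X=X_{N-1}$ and $K=K_N$, the reflection, unitarity and boundary
crossing relations hold:
\begin{gather}
X(u-u')K(u)X(u+u')K(u')=K(u')X(u+u')K(u)X(u-u'),\label{re}\\
K(u)K(-u)=k(u)\not\equiv0,\qquad Y_1(2x)\bB(x)=\sigma(2x)\bB(-x).\label{bc}
\end{gather}
Here $\sigma$ is an entire scalar function, $Y_i$ is the face operator acting on
vertical paths, and $\bB(x)$ is the vector indexed by vertical paths $(a,c,b)$
with components
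\[
\bB_{acb}(x)=\psi_c^{1/2}(\psi_a\psi_b)^{-1/4}K^c_{ab}(\lambda/2+x).
\]
(A4) All weights have an imaginary period $i\tau$, and $\rho$ has no zeros on the
imaginary axis.

\medskip
Quasi-periodic weights are reduced to (A4) at the end of section 6. The functions
$\rho$ and $k$ are even, and $\sigma(u)\sigma(-u)=\rho(u)$. Since
$X_j(u)^\dagger=X_j(\bar u)$, the operator $X_j(iy)$ is a multiple of a unitary
and $\rho(iy)>0$. Likewise $k(iy)\ge0$.

Let $\eta\in(0,\lambda]$ be the largest number in this interval for which $\rho$
has no zeros in $|\re u|<\eta$. For real $|s|<\eta$ the symmetric matrix $X_j(s)$
is invertible, so by continuity from $s=0$,
\begin{equation}
X_j(s)\ \text{is positive definite for } -\eta<s<\eta.\label{pos}
\end{equation}

Applying (\ref{cross}) to the face with argument $u+u'$ puts (\ref{re}) in the form
\begin{equation}
Y_1(x-x')Y_2(-x-x')\,\bB(x)\otimes\bB(x')=Y_3(x-x')Y_2(-x-x')\,\bB(x')\otimes\bB(x),
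\label{re2}
\end{equation}
where $\otimes$ joins vertical paths, the first below the second. Throughout,
$x=u-\lambda/2$ and $x'=u'-\lambda/2$.

The double-row transfer matrix with inhomogeneities $v_j$ is
\begin{multline}
\langle b|T(u)|a\rangle=\sum_{c_0,\dots,c_N}\bB_{a_0c_0b_0}(-x)\,\bB_{a_Nc_Nb_N}(x)\\
\times\prod_{j=1}^N\W{c_{j-1}}{c_j}{a_{j-1}}{a_j}{u-v_j}
\W{b_{j-1}}{b_j}{c_{j-1}}{c_j}{\lambda-u-v_j}.\label{T}
\end{multline}
It satisfies
\begin{equation}
[T(u),T(u')]=0,\qquad T(\lambda-u)=T(u).\label{comm}
\end{equation}
This is proved in \cite[\S\S2.3, 2.4]{BPO}. The proof moves faces through one
column at a time and is unaffected by the $v_j$. By an \emph{eigenvalue} we mean
the entire function $\Lambda(u)$ belonging to a common eigenvector. The spectral
radius $r_N(u)$ of $T(u)$ is the growth rate of the partition function of the strip.

Apply (\ref{cross}) to the upper row of (\ref{T}). Up to conjugation by the
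diagonal matrix $(\psi_{a_N}/\psi_{a_0})^{1/4}$, which we suppress, the matrix
element becomes
\begin{multline}
\sum_c\frac{\psi_c\,K^c_{a_0b_0}(\lambda-u)}{(\psi_{a_0}\psi_{b_0})^{1/2}}\,
\langle c,b|X_0(u+v_1)\cdots X_{N-1}(u+v_N)\\
\times K_N(u)X_{N-1}(u-v_N)\cdots X_0(u-v_1)|c,a\rangle,\label{Top}
\end{multline}
where $c$ is an extra height at site $-1$. This matrix is symmetric when all
$v_j=0$. Two uses of (\ref{ybe}) give
\begin{equation}
T(u;\dots,v_j,v_{j+1},\dots)X_j(v_{j+1}-v_j)
=X_j(v_{j+1}-v_j)T(u;\dots,v_{j+1},v_j,\dots).\label{perm}
\end{equation}

\section{The rotated lattice}

At $u=\pm v_1$ one of the two factors $X_0$ in (\ref{Top}) is the identity. The
other is absorbed by the left wall, because (\ref{cross}) and (\ref{bc}) give
\[
\sum_c\frac{\psi_c\,K^c_{ab}(\lambda-u)}{(\psi_a\psi_b)^{1/2}}\,\W cbae{2u}
=\sigma(\lambda-2u)K^e_{ab}(u).
\]
Write $S(u)=X_1(u+v_2)\cdots K_N(u)\cdots X_1(u-v_2)$ for the remaining factors. Then
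\begin{equation}
\begin{aligned}
T(v_1)&=\sigma(\lambda-2v_1)K_0(v_1)S(v_1),\\
T(-v_1)&=\sigma(\lambda+2v_1)S(-v_1)K_0(-v_1).
\end{aligned}\label{fact}
\end{equation}

Unless stated otherwise, $N$ is even from now on and
\begin{equation}
v_j=(-1)^{j+1}v,\qquad 0\le v<\eta/2.\label{alt}
\end{equation}
The choice $v=0$ is the unrotated lattice. As in \cite{DdV,YB,ZB}, the choice
$u=v$ gives the rotated lattice. Indeed (\ref{fact}) becomes
\begin{equation}
T(v)=\sigma(\lambda-2v)\,K_0(v)K_N(v)\prod_{j\ \rm even}X_j(2v)\prod_{j\ \rm odd}X_j(2v),
\label{rot}
\end{equation}
with $1\le j\le N-1$. This is the diagonal-to-diagonal transfer matrix. We can
therefore treat both orientations together.

\section{The functional relation}

Define the bulk and surface factors
\begin{equation}
P(u)=\prod_{j=1}^N\rho(u+v_j)\rho(u-v_j),\qquad
\phi(u)=\sigma(\lambda+2u)\sigma(\lambda-2u)k(u)^2.
\end{equation}
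For an eigenvalue $\Lambda$, define the remainder $E$ by
\begin{equation}
\rho(2u)\Lambda(u)\Lambda(-u)=P(u)\,[\phi(u)+E(u)].\label{fr}
\end{equation}
Since $\Lambda(-u)=\Lambda(u+\lambda)$, dropping $E$ gives the usual inversion
relation. The function $E$ is even and has period $i\tau$.

\begin{proposition}\label{p1}
There are $C,m,\delta>0$, independent of $N$, such that $|E(u)|\le Ce^{-mN}$ in
$|\re u|\le\delta$ for every eigenvalue that is real on the real axis.
\end{proposition}

\begin{proof}
Fix $\ell\in(v,\eta/2)$ such that $\rho$ has no zeros on the line
$\re u=\lambda-2\ell$. In the strip $|\re u|\le\ell$ the function $P$ has no
zeros, so $E$ is analytic. We show that $E$ has many zeros in this strip, bound
it on the edges, and apply the Schwarz lemma.

\emph{Zeros.} Let the $v_j$ be arbitrary complex numbers for the moment. The
unitarity relations give $S(u)S(-u)=k(u)\prod_{j\ge2}\rho(u+v_j)\rho(u-v_j)$. By
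(\ref{fact}), the matrix
\[
\rho(2u)T(u)T(-u)-P(u)\phi(u)
\]
therefore vanishes at $u=\pm v_1$. By (\ref{perm}) it vanishes at every
$u=\pm v_j$, first for generic inhomogeneities and then for all. Its entries are
entire in $(u,v_1,\dots,v_N)$, so they are divisible by $\prod_j(u^2-v_j^2)$.
Returning to (\ref{alt}), we find that $E(u)$ is divisible by $(u^2-v^2)^N$.

\emph{A bound for two rows.} Give the edges of a path rapidities $z_1,z_2,\dots$,
and regard $X_i(z_i-z_{i+1})$ as exchanging $z_i$ and $z_{i+1}$. By (\ref{ybe}),
a product of exchanges along a reduced word depends only on the permutation.
Suppose that $z=(z_1,\dots,z_{N+2})$ is a string of pairs $(\zeta,-\bar\zeta)$,
each with $0\le2\re\zeta<\eta$. Then
\[
Q(z)=\prod_{i\ \rm odd}X_i(z_i-z_{i+1})
\]
takes $z$ to $-\bar z$, and it is positive definite by (\ref{pos}). Let $Z(z)$
carry the pair at one end of the string to the other end, and call the new string
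$z^*$. Then $Q(z^*)Z(z)=Z(-\bar z)Q(z)$. Also $Z(z)^\dagger$ consists of the
factors of $Z(-\bar z)$ in reverse order with their arguments negated. Hence
\begin{equation}
Z(z)^\dagger Q(z^*)Z(z)=Q(z)\prod\rho(\bar z_i-\bar z_j),\label{unit}
\end{equation}
where the product runs over the $2N$ exchanges in $Z$.

Now take $u=-\ell+iy$ and $u'=\ell+iy$. Consider a row of faces with parameters
$u-v_j$ below a row with parameters $u'-v_j$. With the heights at both ends
fixed, the two rows form a block of $Z(u',u,v_1,\dots,v_N)$. By (\ref{cross}),
rows with parameters $\lambda-u-v_j$ and $\lambda-u'-v_j$ form a block of
$Z(v_1,\dots,v_N,-u,-u')$, times factors $\psi^{\pm1/2}$ at the four corners. In
both cases the product in (\ref{unit}) equals $|P(u)|$, because the $v_j$ come in
opposite pairs.

Give the space of horizontal paths the norm $\langle\Psi,Q_0\Psi\rangle^{1/2}$,
where $Q_0=\prod_{j\ \rm odd}X_j(2v)$. The operator $Q_0$ does not change the end
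heights. Each of $Q(z)$ and $Q(z^*)$ is $Q_0$ times one commuting factor
$X(2\ell)$, whose eigenvalues lie between positive constants. By (\ref{unit}),
each two-row block has norm at most $C|P(u)|^{1/2}$, with $C$ independent of $N$
and $y$.

\emph{The edges of the strip.} The four rows of $T(u')T(u)$ have parameters
$u,\lambda-u,u',\lambda-u'$, each shifted by $-v_j$. Insert
\[
Y_2(u+u'-\lambda)Y_2(\lambda-u-u')=\rho(\lambda-2iy)
\]
at the right wall, and move the first factor to the left wall by (\ref{ybe}).
This exchanges the two middle rows. Thus $\rho(\lambda-2iy)T(u')T(u)$ is a sum of
products of two of the blocks just estimated. The number of terms is independent
of $N$, and the coefficients are bounded by periodicity. Since $\Lambda$ is real
on the real axis and $u'=-\bar u$, we have $|\Lambda(u')|=|\Lambda(-u)|$. So
\begin{equation}
|\rho(\lambda-2iy)\Lambda(u)\Lambda(-u)|\le C|P(u)|\qquad(u=-\ell+iy).\label{edge}
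\end{equation}
Put $M(u)=\rho(\lambda-2\ell-2u)\rho(\lambda-2\ell+2u)$. By (\ref{edge}) and
evenness, $|ME|\le C$ on both lines $\re u=\pm\ell$, with a new constant $C$.

\emph{Conclusion.} The function
\[
D(u)=\tan\frac{\pi(u-v)}{4\ell}\,\tan\frac{\pi(u+v)}{4\ell}
\]
is analytic in the strip, with the same zeros there as $u^2-v^2$. Its modulus is
$1$ on the edges and at infinity, and is less than $1$ inside. So $ME/D^N$ is
analytic and bounded, and the Phragm\'en--Lindel\"of principle gives
$|ME|\le C|D|^N$. By the choice of $\ell$, the function $M$ has no zeros in
$|\re u|\le\delta$ for some $\delta\in(0,\ell)$. On the rectangle
$|\re u|\le\delta$, $|\im u|\le\tau/2$ we have $|D|\le e^{-m}<1$. Periodicity
completes the proof.
\end{proof}

\section{Zeros of the largest eigenvalue}

We now add a nondegeneracy condition.

\medskip\noindent
(A5) $\eta=\lambda$. Also, for each $a\in\cB$ and each $u$ with
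$0<\re u<\lambda$, at least one weight $K^c_{ab}(u)$ is nonzero.

\medskip\noindent
The matrix $K_N(u)$ is allowed to be singular, as it is for fixed boundary
heights. The weights need not be positive.

\begin{proposition}\label{p2}
Assume {\rm(A1)--(A5)}. For every even $N$ and every $u_0\in(0,\lambda)$ there is
an eigenvalue with $|\Lambda(u_0)|=r_N(u_0)$ that is real on the real axis and
has no zeros in $0<\re u<\lambda$.
\end{proposition}

\begin{proof}
The operators $X_j(\pm2v)$ are invertible. By (\ref{perm}) we may therefore
reorder the inhomogeneities so that $v_j=v$ in the left half of the strip and
$v_j=-v$ in the right half.

\emph{Folding the strip.} Let $\cH_a$ be the span of the paths of length $N/2$
from $a$ to $\cB$. Cutting at the middle height identifies a vector on which $T$
acts with a block-diagonal matrix $\Gamma$ on $\bigoplus_a\cH_a$. For a vertical
path $\mu=(a,c,b)$ on the middle line, let $U_\mu(x):\cH_a\to\cH_b$ be the right
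half of (\ref{T}), including its wall. Its faces have parameters $\lambda/2\pm x+v$.

By (\ref{cross}) and the symmetry of $X_j$, a face with parameter $w$ equals its
left--right mirror image with parameter $\lambda-w$, times the factor in
(\ref{cross}). Over the left half these factors telescope to a diagonal
conjugation independent of $u$, which we drop. The left half is then $U_\mu(-x)$, and
\begin{equation}
T(u)\Gamma=\sum_\mu U_\mu(x)\,\Gamma\,U_\mu(-x)^t
=\sum_\mu U_\mu(x)\,\Gamma\,U_\mu(-\bar x)^\dagger.\label{fold}
\end{equation}
In particular, on the line $\re u=\lambda/2$ the map $T(u)$ preserves the cone of
positive semidefinite $\Gamma$.

\emph{Positivity off this line.} Let $V_\mu(x,x')$ be the right half of two
stacked double rows, with $x$ below and $x'$ above. It is a product of two
operators $U$, and $\mu$ now has four edges. By (\ref{ybe}) the operators $Y_i$
pass through the columns, so (\ref{re2}) also holds with $V(x,x')$ in place of
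$\bB(x)\otimes\bB(x')$. Take $|\re x|<\lambda/2$ and $x'=-\bar x$, and put
$s=2\re x$, $y=\im x$. The relation reads
\begin{equation}
V(x',x)=G\,V(x,x'),\qquad G=Y_2(-2iy)^{-1}\,Y_3(s)^{-1}Y_1(s)\,Y_2(-2iy),
\end{equation}
where $G$ acts on the index $\mu$ and preserves its end heights. The matrices
$Y_1(s)$ and $Y_3(s)$ commute, and they are positive definite by (\ref{pos}). The
matrix $Y_2(-2iy)$ is a nonzero multiple of a unitary. Hence $G$ is positive
definite. Setting $R=G^{1/2}V(x,x')$ and using (\ref{fold}) twice, we obtain
\begin{equation}
T(\lambda-\bar u)T(u)\Gamma=\sum_\mu V_\mu(x,x')\,\Gamma\,V_\mu(x',x)^\dagger
=\sum_\mu R_\mu\Gamma R_\mu^\dagger.\label{cp}
\end{equation}

\emph{No common null vector.} Let $|\re x|<\lambda/2$ and $\Psi\in\cH_a$. We claim
that $U_\mu(x)\Psi=0$ for all $\mu$ forces $\Psi=0$. We use induction on the
number of columns. With no columns the claim is the second part of (A5).
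Otherwise, split $\Psi$ into parts $\Psi_{a'}$ according to the height next to
$a$, and let $U'$ be $U$ without its first column. The hypothesis says that
\[
\sum_{c'}\W b{b'}c{c'}{\tfrac\lambda2-x+v}
\sum_{a'}\W c{c'}a{a'}{\tfrac\lambda2+x+v}\,U'_{a'c'b'}(x)\Psi_{a'}=0
\]
for all $c,b,b'$. Regard the first weight as a matrix in $(b,c')$ and the second
as a matrix in $(c,a')$. By (\ref{cross}) these are blocks of
$X(\lambda/2\pm x-v)$, up to invertible diagonal factors. They are invertible
because $|\re(\lambda/2\pm x-v)|<\lambda$. Removing them in turn gives
$U'_{a'c'b'}(x)\Psi_{a'}=0$ for all $a',c',b'$, and the claim follows.

Consequently the $V_\mu(x,x')$ have no common null vector, and neither do the
$R_\mu$. Taking the trace in (\ref{cp}) gives
\begin{equation}
T(\lambda-\bar u)T(u)\Gamma\ne0\qquad
\text{if }\Gamma\ge0,\ \Gamma\ne0,\ 0<\re u<\lambda.\label{nz}
\end{equation}

\emph{Choice of eigenvector.} A linear map that preserves a proper cone has an
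eigenvector in the cone belonging to its spectral radius \cite[Ch.~1]{BP}. By
(\ref{comm}) and (\ref{cp}) this applies to $T(u_0)^2$. So the cone
\[
\{\Gamma\ge0:\ T(u_0)^2\Gamma=r_N(u_0)^2\Gamma\}
\]
is nonzero. It is preserved by the commuting maps $T(\lambda/2+iy)$. If one of
them is not scalar on the cone, intersect the cone with an eigenspace of that map
which meets it nontrivially. This gives an invariant cone of lower dimension.
After finitely many steps we reach a common eigenvector $\Gamma\ge0$.

By analyticity $\Gamma$ is an eigenvector of every $T(u)$. Its eigenvalue is even
in $x$ and real for imaginary $x$, so it is real for real $u$. By (\ref{nz}) it
has no zeros in the strip.
\end{proof}

\section{The surface free energy}

The Poisson kernel of the strip $0<\re u<\lambda$, for real $u$ and equal data on
the two edges, is
\begin{equation}
\omega(u,y)=\frac1\lambda\,
\frac{\sin(\pi u/\lambda)\cosh(\pi y/\lambda)}{\cosh^2(\pi y/\lambda)-\cos^2(\pi u/\lambda)}.
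\end{equation}
All integrals over $y$ run over the real line. For $|\re s|<\pi/2\lambda$,
\begin{equation}
\int\omega(u,y)e^{2sy}dy=\frac{\cos s(2u-\lambda)}{\cos s\lambda}.\label{lap}
\end{equation}
Define
\begin{align}
\log\kappa_b(u)&=\tfrac12\int\omega(u,y)\log\rho(iy)\,dy,\\
\log\kappa_s(u)&=\int\omega(u,y)\log\frac{|\sigma(\lambda+2iy)|\,k(iy)}{\rho(2iy)^{1/2}}\,dy.
\label{ks}
\end{align}
In $|\re u|<\eta$ we can expand $\log\rho(u)=\sum_t\rho_t\cosh tu$ over
$t\in(2\pi/\tau)\mathbb Z_{\ge0}$. Then
\[
\log\kappa_b(u)=\sum_t\rho_t\,\frac{\cosh t(u-\lambda/2)}{2\cosh(t\lambda/2)}.
\]
So $\kappa_b$ extends without zeros to $-\eta<\re u<\lambda+\eta$, with
$\kappa_b(\lambda-u)=\kappa_b(u)$ and $\kappa_b(u)\kappa_b(-u)=\rho(u)$. It
follows that
\begin{equation}
\tfrac12\int\omega(u,y)\log P(iy)\,dy=N\log[\kappa_b(u+v)\kappa_b(u-v)].\label{bulk}
\end{equation}

\begin{theorem}\label{t1}
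Assume {\rm(A1)--(A5)} and $0\le v<\lambda/2$. There is an $m>0$ such that, for
$0<u<\lambda$ and even $N\to\infty$,
\begin{equation}
r_N(u)=[\kappa_b(u+v)\kappa_b(u-v)]^N\,\kappa_s(u)\,[1+O(e^{-mN})].\label{main}
\end{equation}
\end{theorem}

\begin{proof}
Take the eigenvalue of Proposition \ref{p2} with $u_0=u$. It is entire, periodic,
crossing symmetric and free of zeros in the strip. Hence $\log|\Lambda(u)|$ is
the integral of $\log|\Lambda(iy)|$ against $\omega$. Zeros on the edges give
only integrable singularities. Since $\Lambda(iy)\Lambda(-iy)=|\Lambda(iy)|^2$,
equations (\ref{fr}) and (\ref{bulk}) give
\begin{multline}
\log|\Lambda(u)|=N\log[\kappa_b(u+v)\kappa_b(u-v)]+\log\kappa_s(u)\\
+\tfrac12\int\omega(u,y)\log\Big|1+\frac{E(iy)}{\phi(iy)}\Big|\,dy.\label{pj}
\end{multline}
It remains to bound the last integral.

The function $\phi$ has finitely many zeros per period on the imaginary axis.
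Outside small fixed discs around them, $E/\phi=O(e^{-mN})$ on the axis by
Proposition \ref{p1}. Consider a zero $z_0$ of order $n$. By Rouch\'e's theorem,
$\phi+E$ has $n$ zeros $z_1,\dots,z_n$ in its disc, with
$|z_i-z_0|=O(e^{-mN/n})$. Write
\[
1+\frac{E(z)}{\phi(z)}=h(z)\prod_{i=1}^n\frac{z-z_i}{z-z_0}.
\]
The analytic function $h$ is $1+O(e^{-mN/n})$ on the boundary circle, and
therefore inside it. So the disc contributes $O(Ne^{-mN/n})$ to the integral of
$\big|\log|1+E/\phi|\big|$ over a period. Since $\omega$ decays exponentially in
$y$, (\ref{main}) follows with a smaller $m$.
\end{proof}

Thus $f_s=-\log\kappa_s$ is the surface free energy per double row, both walls
being counted as in \cite{ZB}.

Proposition \ref{p1} did not use (A5). It therefore also gives information about
models whose face operator degenerates inside the physical strip.

\begin{theorem}\label{t2}
Assume {\rm(A1)--(A4)}, $v=0$ and $0<u<\lambda$.

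{\rm(i)} For some $m>0$ we have $r_N(u)\le\kappa_b(u)^{2N}\kappa_s(u)[1+O(e^{-mN})]$.

{\rm(ii)} Let the data of {\rm(A1)--(A4)} vary continuously over a compact
interval of a parameter, and let {\rm(A5)} hold at one point of it. Suppose that
throughout the interval $T(u)$ has positive entries for $0<u<\lambda$, and $\phi$
has no zeros in $0<|\re u|\le\delta_0$ for a fixed $\delta_0>0$. Then
{\rm(\ref{main})} holds throughout the interval.
\end{theorem}

\begin{proof}
By (\ref{Top}), the $T(u)$ with real $u$ are commuting real symmetric matrices.
So Proposition \ref{p1} applies to all eigenvalues. By the Poisson--Jensen
formula, each zero $z$ of $\Lambda$ in the strip subtracts from the right side of
(\ref{pj}) the Green function of the strip at $(u,z)$. This is positive, which
proves (i).

For (ii), the Perron vector of $T(\lambda/2)$ is unique, so it is a common
eigenvector and is continuous in the parameter. It is positive, so its eigenvalue
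$\Lambda(u)$ equals $r_N(u)$ for all $0<u<\lambda$. The constants in the proof of
Proposition \ref{p1} are locally uniform in the parameter, and hence uniform by
compactness. Take $\delta\le\delta_0$. For all large $N$, equation (\ref{fr})
shows that $\Lambda$ has no zeros on $\re u=\delta$ or $\re u=\lambda-\delta$, for
any value of the parameter. The number of zeros per period between these lines is
therefore constant. By Proposition \ref{p2} this number is zero.

Any other zero in the strip is a zero of $\phi+E$ with $0<\re z<\delta$, or the
image of one under $z\to\lambda-z$. By Rouch\'e's theorem there are boundedly many
per period, all exponentially close to an edge. The Green function vanishes
linearly at the edges and decays exponentially in $\im z$. So their total
contribution is exponentially small.
\end{proof}

Theta function weights are usually only quasi-periodic. To cover them, consider
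the change of normalisation
\begin{equation}
\begin{gathered}
\W dcabu\to e^{\gamma u(u-\lambda)+u(g_a+g_c-g_b-g_d)}\,\W dcabu,\\
K^c_{ab}(u)\to e^{\chi(u)+u(g_a+g_b-2g_c)}K^c_{ab}(u),\qquad
\psi_a\to e^{2\lambda g_a}\psi_a,
\end{gathered}\label{gauge}
\end{equation}
with real $\gamma,g_a$ and a real polynomial $\chi$. It preserves (A1)--(A3) and
(A5). It multiplies $\rho(u)$, $k(u)$ and $\sigma(2x)$ by
\[
e^{2\gamma u^2},\qquad e^{\chi(u)+\chi(-u)},\qquad
e^{2\gamma x(2x-\lambda)+\chi(\lambda/2+x)-\chi(\lambda/2-x)}
\]
respectively. The $g_a$ cancel from $T(u)$ up to a diagonal conjugation. So
$\Lambda$ is multiplied by $e^{q(u)}$, where
\[
q(u)=2\gamma N(u^2-\lambda u+v^2)+\chi(u)+\chi(\lambda-u),
\]
while $P(u)\phi(u)/\rho(2u)$ is multiplied by $e^{q(u)+q(-u)}$. The polynomial $q$
is crossing symmetric, so $\int\omega(u,y)\re q(iy)\,dy=q(u)$. Both sides of
(\ref{main}) thus change by the same factor. Theorems \ref{t1} and \ref{t2}
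therefore hold for any weights that become periodic under (\ref{gauge}).

\section{Surface critical phenomena}

For real $p$ with $|p|=e^{-\epsilon}<1$ let
\begin{equation}
\vt(u)=\vt(u;p)=\sin u\prod_{n\ge1}(1-2p^n\cos2u+p^{2n}).\label{theta}
\end{equation}
The zeros of $\vt$ have real part in $\frac\pi2\mathbb Z$, and in $\pi\mathbb Z$
when $p>0$. The function $e^{2u^2/\epsilon}\vt(u)$ has period $2i\epsilon$. The
critical point is $p=0$.

The singularities of (\ref{ks}) all come from one type of integral. For real
$\alpha$ and $j=1,2$, the product (\ref{theta}) gives
\begin{equation}
\int\omega(u,y)\log|\vt(\alpha+ijy)|\,dy
=\int\omega(u,y)\log|\sin(\alpha+ijy)|\,dy+\sum_{n\ge1}I_j(|p|^n,\beta_n).
\label{sum}
\end{equation}
Here $\beta_n\in[0,2\pi]$ is congruent to $2\alpha+\arg p^n$ modulo $2\pi$, and
\begin{align*}
I_j(z,\beta)&=2\int\omega(u,y)\log|1-ze^{2jy+i\beta}|\,dy\\
&=\frac1{2\pi i}\int_{\re s=0^+}\frac{2\pi\cos s(\pi-\beta)}{s\sin\pi s}\,
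\frac{\cos js(2u-\lambda)}{\cos js\lambda}\,z^s\,ds.
\end{align*}
The second form follows from (\ref{lap}) and the Mellin transform of
$\log|1-ze^{i\beta}|$. Its integrand decays exponentially along vertical lines,
so we may move the contour to the right and differentiate in $z$. The simple
poles at integers give integer powers of $z$. The first zero of $\cos js\lambda$
is at $s_j=\pi/2j\lambda$, and it contributes
\begin{equation}
4\sin\frac{\pi u}\lambda\;z^{s_j}\times
\begin{cases}
\cos s_j(\pi-\beta)/\sin\pi s_j,&s_j\notin\mathbb Z,\\
\pi^{-1}\cos(s_j\beta)\log z+\text{const},&s_j\in\mathbb Z.
\end{cases}\label{res}
\end{equation}
The next zero is at $3s_j$.

\subsection*{The ABF models}

The heights are $1,\dots,L$ with $L\ge3$, and adjacent heights differ by one. Put
$\lambda=\pi/(L+1)$ and $\psi_a=\vt(a\lambda)$. Regime III is $p>0$ and regime IV
is $p<0$. The weights are
\begin{gather*}
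\W{a\pm1}aa{a\mp1}u=\frac{\vt(\lambda-u)}{\vt(\lambda)},\qquad
\W a{a\pm1}{a\pm1}au=\frac{\vt(a\lambda\pm u)}{\vt(a\lambda)},\\
\W a{a\pm1}{a\mp1}au=\frac{(\psi_{a-1}\psi_{a+1})^{1/2}}{\psi_a}\,\frac{\vt(u)}{\vt(\lambda)},\\
K^{b\pm1}_{bb}(u)=\frac{\vt(u\pm\xi)\vt(u\mp b\lambda\mp\xi)}{\vt(\lambda)^2},
\end{gather*}
with $\cB=\{b\}$ and real $\xi$. The bulk relations, the reflection equation and
boundary crossing are given in \cite[\S2.5]{BPO}, with
$\sigma(u)=\vt(\lambda+u)/\vt(\lambda)$. Boundary unitarity is immediate, with
\[
k(u)=\vt(\xi+u)\vt(\xi-u)\vt(b\lambda+\xi+u)\vt(b\lambda+\xi-u)/\vt(\lambda)^4.
\]
The weights become periodic under (\ref{gauge}) with $\gamma=2/\epsilon$,
$g_a=\gamma\lambda a^2/2$ and $\chi=\gamma(2u^2+\lambda u)$.

The zeros of $\rho$ have real part in $\pm\lambda+\frac\pi2\mathbb Z$. Since
$\lambda\le\pi/4$, we have $\eta=\lambda$. For $2\le b\le L-1$, the two boundary
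weights can vanish together only where $\re u\in\frac\pi2\mathbb Z$. So (A5)
holds, and Theorem \ref{t1} gives
\begin{equation}
f_s=-\int\omega(u,y)\log\left|
\frac{\vt(2\lambda+2iy)\,\vt(\xi+iy)^2\,\vt(b\lambda+\xi+iy)^2}
{\vt(\lambda+2iy)\,\vt(\lambda)^4}\right|dy.\label{abf}
\end{equation}
This is the zero-free solution of the inversion relation used in \cite{OPB,OP}.
It is now justified in both regimes and for every real $\xi$. For $b=1$ and
$0<\xi<\lambda/2$ the single boundary weight has no zero in the strip, so
(\ref{abf}) holds in that case too.

Next consider the geometry of \cite{ZB}. The lattice is rotated and every face has
parameter $w\in(0,\lambda)$. The two outer columns on each side are fixed to
$a_0=a_N=b$ and $a_1=a_{N-1}=b+1$, where $1\le b\le L-1$. Choose $u=v=\xi=w/2$ in
(\ref{rot}). Each boundary operator is then $-\vt(w)\vt(b\lambda)/\vt(\lambda)^2$
times the projector onto the required heights. We divide out these scalars and
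$\sigma(\lambda-w)$. By Theorem \ref{t1}, the largest eigenvalue of the resulting
transfer matrix is $\kappa_b(w)^Ne^{-f_s^{\rm rot}}[1+O(e^{-mN})]$, where
\begin{multline}
f_s^{\rm rot}=\log\frac{\vt(2\lambda-w)\,\vt(w)^2\,\vt(b\lambda)^2}{\vt(\lambda)}\\
-\int\omega(\tfrac w2,y)\log\left|
\frac{\vt(2\lambda+2iy)\,\vt(\frac w2+iy)^2\,\vt(b\lambda+\frac w2+iy)^2}
{\vt(\lambda+2iy)}\right|dy.\label{abfrot}
\end{multline}
The expression proposed in \cite{ZB} corresponds to keeping only
$\vt(2\lambda+2iy)$ in the integrand. The true free energy depends on the
boundary height, and the denominator contributes to its leading singularity.

Put $\nu=(L+1)/4$, so that $s_2=\nu$ and $s_1=2\nu$. In (\ref{sum}), the terms with
$j=1$ or $n\ge2$ give a polynomial in $p$ plus $O(|p|^{2\nu-\delta})$, for any
$\delta>0$. The factors independent of $y$ are analytic at $p=0$. There remain
two terms $I_2(|p|,\beta)$, with $\beta=4\lambda$ and $2\lambda$ in regime III and
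$\beta=4\lambda+\pi$ and $2\lambda+\pi$ in regime IV. By (\ref{res}), both
(\ref{abf}) and (\ref{abfrot}) have the form
\begin{equation}
f_s=\text{polynomial}+A\sin(\pi u/\lambda)+O(|p|^{2\nu-\delta}),
\end{equation}
with $u=w/2$ on the rotated lattice and
\begin{equation}
A=\begin{cases}
4(1+\cot\pi\nu)\,p^\nu,&\text{regime III},\ L\not\equiv3\pmod4,\\
4|p|^\nu/\sin\pi\nu,&\text{regime IV},\ L\not\equiv3\pmod4,\\
(4/\pi)\,p^\nu\log|p|,&L\equiv3\pmod4.
\end{cases}
\end{equation}
The exponent of the surface specific heat $\partial^2f_s/\partial p^2$ is therefore
\begin{equation}
\alpha_s=2-\frac{L+1}4
\end{equation}
in both regimes and both orientations, except for $L\equiv2\pmod4$ in regime III.
The leading singularity carries a logarithm for $L\equiv3\pmod4$ only, and not
for all odd $L$ as stated in \cite{ZB}. These cases agree with those predicted for
the unrotated lattice in \cite{OP}.

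In the exceptional case the poles at $s=\nu$ cancel for every $n$. The terms with
$j=1$ in (\ref{abfrot}) then give
\begin{equation}
f_s^{\rm rot}=\text{polynomial}-8\,[1+(-1)^b]\sin^2\frac{\pi w}{2\lambda}\;p^{2\nu}
+O(p^{3\nu-\delta}).
\end{equation}
So $\alpha_s=2-(L+1)/2$ for even $b$, while for odd $b$ this singularity is
absent as well.

\subsection*{The eight-vertex model}

In the Ising spin formulation the heights are $\pm1$, all pairs are adjacent, and
$\psi_a=1$. Let $0<p<1$ and $0<\lambda<\pi$. Put $\mathsf s(u)=\vt(u/2)$ and
$\mathsf c(u)=\vt((u+\pi)/2)$. The weights are
\[
\W dcabu=\frac1{\mathsf s(\lambda)\mathsf c(\lambda)\mathsf c(0)}\times
\begin{cases}
\mathsf s(\lambda)\,\mathsf c(u)\,\mathsf c(\lambda-u),&a=c,\ b=d,\\
\mathsf c(\lambda)\,\mathsf s(u)\,\mathsf c(\lambda-u),&a\ne c,\ b=d,\\
\mathsf c(\lambda)\,\mathsf c(u)\,\mathsf s(\lambda-u),&a=c,\ b\ne d,\\
\mathsf s(\lambda)\,\mathsf s(u)\,\mathsf s(\lambda-u),&a\ne c,\ b\ne d.
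\end{cases}
\]
These are Baxter's weights for the principal regime \cite[Ch.~10]{Ba}, written in
the conjugate nome, and they satisfy (\ref{ybe})--(\ref{cross}). Our $p$ is his
temperature variable $p$, and $\lambda$ is his coupling parameter $\mu$.

Fix the boundary spins by taking $\cB=\{+1\}$ and $K=1$. The reflection equation
holds because the $X_{N-1}(u)$ commute with one another. Boundary crossing holds
with $\sigma$ equal to the sum of the first two weights. The identity
\[
\theta_1(x,q)\theta_2(y,q)+\theta_2(x,q)\theta_1(y,q)=2\theta_1(x+y,q^2)\theta_4(x-y,q^2)
\]
for Jacobi's functions, together with $\sigma(\lambda)=2$, gives
\[
\sigma(\lambda+2u)=\frac{\vt(2u;p^2)\vt(\lambda+u;p^2)}{\vt(u;p^2)\vt(\lambda;p^2)},
\qquad
\rho(u)=\frac{\vt(\lambda+u;p^2)\vt(\lambda-u;p^2)}{\vt(\lambda;p^2)^2}.
\]
The weights become periodic under (\ref{gauge}) with $\gamma=1/\epsilon$ and
$g_a=\chi=0$.

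For $\lambda\le\pi/2$ we have $\eta=\lambda$, and Theorem \ref{t1} applies. For
$\lambda>\pi/2$ we use Theorem \ref{t2}(ii), varying the crossing parameter over
$[\pi/2,\lambda]$. The entries of $T(u)$ are positive. The zeros of $\phi$ have
real part in $\frac\pi2\mathbb Z$ or $\pm\lambda+\pi\mathbb Z$, so those off the
imaginary axis stay away from it. On the unrotated lattice we thus obtain, for
all $0<\lambda<\pi$,
\begin{equation}
f_s=-\int\omega(u,y)\log\left|
\frac{\vt(2iy;p^2)\,\vt(\lambda+iy;p^2)}{\vt(iy;p^2)\,\vt(\lambda+2iy;p^2)}\right|dy.
\end{equation}

Now put $\nu=\pi/2\lambda$. The leading singularity comes from
$I_2(p^2,2\lambda)-I_2(p^2,0)$. If $\nu$ is not an even integer, (\ref{res}) gives
\begin{equation}
f_s=\text{polynomial}+4\Big(1-\cot\frac{\pi\nu}2\Big)\sin\frac{\pi u}\lambda\;p^\nu
+O(p^{2\nu-\delta}).
\end{equation}
If $\nu$ is an even integer, the singular term is instead
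$-(8/\pi)\sin(\pi u/\lambda)\,p^\nu\log p$. This proves, for fixed boundary spins,
the exponent
\begin{equation}
\alpha_s=2-\frac\pi{2\lambda}
\end{equation}
predicted in \cite{BZ}. The only exceptions are odd integer $\nu$, where the term
of order $p^\nu$ is analytic, and $\nu\in\frac12+2\mathbb Z$, where it vanishes.

Any other model satisfying (A1)--(A5) is handled by inserting its three scalar
functions $\rho$, $\sigma$ and $k$ into (\ref{ks}). We have not treated unequal
walls, which can force an interface into the strip. When $\eta<\lambda$, as in
the higher rank models of \cite{BFKSZ}, our general result is that (A1)--(A4)
make the inversion value a lower bound for the surface free energy. Equality is
then proved only under the conditions of Theorem \ref{t2}(ii).

\end{document}
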